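\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\newcommand{\0}{\mathbf{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{RE}[theorem]{Remark}

\title{Total dual dyadicness by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An integral system $Ax\leq b$ is \emph{totally dual dyadic} if, for each integral objective, the dual linear program either has no optimal solution or has one whose denominators are powers of two. Abdi, Cornu\'ejols, Guenin and Tun\c{c}el characterized these systems, and their analogues for every prime, in terms of the constraints that are tight on each face. We give a short proof of their theorem from first principles: take an optimal dual solution of maximal support, read a face off the support, and round the solution down. The original proof invokes Strong Duality, Strict Complementarity, and a density lemma for affine hulls. Ours needs only the nearest point of a closed convex set and the pigeonhole principle.
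\end{abstract}

\section{Introduction}

Fix a prime $p$. A rational number is \emph{$p$-adic} if its denominator is a power of $p$, and a vector is \emph{$p$-adic} if all its entries are. For $p=2$ one says \emph{dyadic}. Given $A\in\Z^{m\times n}$, $b\in\Z^m$ and $w\in\Z^n$, the dual of maximizing $w^\top x$ over $P:=\{x:Ax\leq b\}$ is
\begin{equation}\tag{D}\label{D}
\min\{b^\top y: A^\top y=w,\ y\geq\0\}.
\end{equation}
The system $Ax\leq b$ is \emph{totally dual $p$-adic} if there is no integral $w$ for which \eqref{D} has optimal solutions but no $p$-adic one. \emph{How can this property be read off the constraints?}

For total dual integrality, the classical answer is that the rows tight on each face must form a Hilbert basis~\cite{GP}. Abdi, Cornu\'ejols, Guenin and Tun\c{c}el~\cite{ACGT} discovered that in the $p$-adic setting, the nonnegativity requirement in this condition can be dropped. Since the resulting condition can be tested in polynomial time on any one face, they deduced that recognizing totally dual $p$-adic systems is in co-NP. The purpose of this note is to give a simpler proof of their characterization.

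\subsection{The characterization}

A finite set of integral vectors is a \emph{$p$-adic generating set for a cone ($p$-GSC)} if its combinations with nonnegative $p$-adic coefficients include all the integral points of its conic hull. It is a \emph{$p$-adic generating set for a subspace ($p$-GSS)} if its combinations with arbitrary $p$-adic coefficients include all the integral points of its linear hull. A \emph{face} of a polyhedron is the set of its points at which some valid inequality is tight. For a nonempty face $F$ of $P$, let $A_F$ consist of the rows of $A$ whose constraints are tight at every point of $F$.

\begin{theorem}[\cite{ACGT}, Theorem 1.1; proved in \S\ref{sec:TD}]\label{main}
For all $A\in\Z^{m\times n}$, $b\in\Z^m$ and every prime $p$, these three conditions are equivalent:
(1)~the system $Ax\leq b$ is totally dual $p$-adic,
(2)~the rows of $A_F$ are a $p$-GSC for each nonempty face $F$ of $P$,
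(3)~the rows of $A_F$ are a $p$-GSS for each nonempty face $F$ of $P$.
Moreover, (2) need only be checked on the minimal nonempty faces.
\end{theorem}

The companion result on cones is the case $b=\0$.

\begin{CO}[\cite{ACGT}, Theorem 1.2; proved in \S\ref{sec:TD}]\label{cones}
Integral vectors $a^1,\ldots,a^m$ are a $p$-GSC if, and only if, the vectors among them that lie in any one nonempty face of $\cone\{a^1,\ldots,a^m\}$ are a $p$-GSS.
\end{CO}

\subsection{Connection to earlier work}

The substance of Theorem~\ref{main} is (3) $\Rightarrow$ (1); for the two easy implications we follow~\cite{ACGT}. The original proof of (3) $\Rightarrow$ (1) starts from the optimal face of the primal, which exists by Strong Duality. It applies Strict Complementarity to determine the affine hull of the optimal solutions of \eqref{D}, and finds a $p$-adic point in this hull. It then passes from the hull to the optimal solutions themselves by the Density Lemma, which rests on an integral basis of a kernel and on the relative interior of a polyhedron. Density also underlies the later extensions to other subgroups of $\R$ in~\cite{DLP,GT}.

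Our proof also has a geometric step and an arithmetic step, but each is a direct construction. We choose the dual solution first and build the face from it, so the primal program is never solved. We then apply (3) to a \emph{rounding error}, rather than to $w$. This gives a formula for a $p$-adic optimum, with no need for affine hulls, kernel bases, or even a rational solution to start from. No result from linear programming or lattice theory is assumed.

Both constructions have classical sources. The Support Lemma below is a form of the strict complementarity theorem of Goldman and Tucker~\cite{GoldmanTucker}. Its proof is the familiar nearest-point proof of Gordan's theorem of the alternative, applied to a solution of maximal support; see~\cite{vonStengel} for a related use of maximal supports. The Rounding Lemma adapts an argument of Khovanskii on sums of finite sets~\cite{Khovanskii} (see also \cite{Lee}, Lemma~1). Our contribution is the observation that these two short arguments prove the whole theorem.

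\section{Support Lemma and Rounding Lemma}\label{sec:lemmas}

Write $a^1,\ldots,a^m$ for the rows of $A$, viewed as column vectors, and $[m]:=\{1,\ldots,m\}$. For $x\in P$, let $I(x):=\{i\in[m]: x^\top a^i=b_i\}$. A vector is \emph{supported on} $S$ if it vanishes outside~$S$. Floors of vectors are taken entrywise.

\begin{LE}[Support Lemma]
Among the optimal solutions of \eqref{D}, let $y$ have maximal support $S$. Then $S=I(x)$ for some $x\in P$.
\end{LE}
\begin{proof}
In $\R^{n+1}$, let $c^0:=(\0,1)$ and $c^i:=(-a^i,b_i)$ for $i\in[m]$, and put
$$
K:=\spn\{c^i:i\in S\}+\conv\{c^i: i\in\{0,\ldots,m\}\setminus S\}.
$$
Being the sum of a subspace and a nonempty polytope, $K$ is nonempty, closed and convex.

Suppose $\0\in K$, say $\sum_{i=0}^m d_ic^i=\0$, where the $d_i$ with $i\notin S$ are nonnegative and sum to~$1$. For $d:=(d_1,\ldots,d_m)$, this says $A^\top d=\0$ and $b^\top d=-d_0$. For small $\varepsilon>0$, the vector $y+\varepsilon d$ is feasible, is positive on $S$, and has value $b^\top y-\varepsilon d_0$. As $y$ is optimal, $d_0=0$. But then $y+\varepsilon d$ is optimal and has a larger support than $y$, a contradiction.

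Hence the point $g$ of $K$ nearest to the origin is nonzero. For $v\in K$, the function $\|g+t(v-g)\|^2$ on $[0,1]$ is smallest at $t=0$, so $g^\top v\geq g^\top g>0$. Now $K$ contains the line $g+\R c^i$ if $i\in S$, and the point $c^i$ if $i\notin S$. Thus
$$
g^\top c^i=0 \quad (i\in S),\qquad\qquad g^\top c^i>0\quad (i\notin S).
$$
The case $i=0$ shows that $g$ is a positive multiple of a vector $(x,1)$. Since $(x,1)^\top c^i=b_i-x^\top a^i$ for $i\in[m]$, we get $x\in P$ and $I(x)=S$.
\end{proof}

\begin{LE}[Rounding Lemma]
Let $y$ be a feasible solution of \eqref{D} with support $S$. If $\{a^i:i\in S\}$ is a $p$-GSS, then \eqref{D} has a $p$-adic feasible solution supported on $S$.
\end{LE}
\begin{proof}
For $k=0,1,2,\ldots$, consider the rounding error
$$
r^k:=p^kw-A^\top\lfloor p^ky\rfloor=A^\top\big(p^ky-\lfloor p^ky\rfloor\big).
$$
It is integral, and it is a combination of the $a^i$, $i\in S$, with coefficients in $[0,1)$. There are only finitely many such vectors, so one of them, say $r$, equals $r^k$ for infinitely many $k$. By hypothesis, $r=A^\top z$ for a $p$-adic $z$ supported on $S$. As $y$ is positive on $S$, we can choose $k$ with $r^k=r$ so large that
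$$
y^\star:=\frac{\lfloor p^ky\rfloor+z}{p^k}\geq\0 .
$$
Then $y^\star$ is $p$-adic, is supported on $S$, and satisfies $A^\top y^\star=w$.
\end{proof}

For an illustration, take $p=2$ and the equation $3y_1+5y_2=1$, neither of whose basic solutions is dyadic. Starting from $y=(\frac16,\frac1{10})$ with $k=5$, we have $\lfloor 32y\rfloor=(5,3)$ and $r=2$. The correction $z=(-1,1)$ gives $y^\star=(\frac18,\frac18)$.

\section{Totally dual $p$-adic systems}\label{sec:TD}

We record two routine facts, which any proof of the theorem uses in some form.

\begin{RE}\label{faces}
The index sets of the matrices $A_F$ are exactly the sets $I(x)$, $x\in P$.
\end{RE}
\begin{proof}
Given $x$, the sum of the constraints in $I(x)$ defines a face containing $x$, and its index set is $I(x)$. Given $F$, pick for each row outside $A_F$ a point of $F$ where its constraint is slack, and let $x$ be the average of these points (or any point of $F$, if $A_F=A$).
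\end{proof}

\begin{RE}\label{slack}
Let $x\in P$, and suppose \eqref{D} has a feasible solution supported on $I(x)$. Then the optimal solutions are exactly the feasible solutions supported on $I(x)$.
\end{RE}
\begin{proof}
Every feasible $y$ satisfies $b^\top y-w^\top x=\sum_i y_i(b_i-x^\top a^i)\geq0$, with equality if, and only if, $y$ is supported on $I(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{faces}, (2) and (3) are conditions on the sets $\{a^i:i\in I(x)\}$ for $x\in P$.

{\bf (1) $\Rightarrow$ (2)} Let $w$ be an integral point of $\cone\{a^i:i\in I(x)\}$. By Remark~\ref{slack}, \eqref{D} has optimal solutions, and all are supported on $I(x)$. By (1), one of them is $p$-adic.

{\bf (2) $\Rightarrow$ (3)} Let $w=A^\top y$ be integral, with $y$ supported on $I(x)$. Then $w-A^\top\lfloor y\rfloor$ is an integral point of $\cone\{a^i:i\in I(x)\}$, so it equals $A^\top z$ for a $p$-adic $z$ supported on $I(x)$. Hence $w=A^\top(\lfloor y\rfloor+z)$, as needed.

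{\bf (3) $\Rightarrow$ (1)} Let $w$ be integral, and let $y$ be an optimal solution of \eqref{D} of maximal support. By the Support Lemma, this support is $I(x)$ for some $x\in P$. By (3) and the Rounding Lemma, \eqref{D} has a $p$-adic feasible solution supported on $I(x)$. It is optimal by Remark~\ref{slack}.

For the last assertion, assume (2) only for the minimal nonempty faces, and take $w,y,x$ as in the previous paragraph. The face with index set $I(x)$ contains a minimal nonempty face, whose index set is some $I(x')\supseteq I(x)$. Thus $w\in\cone\{a^i:i\in I(x')\}$, so by assumption \eqref{D} has a $p$-adic feasible solution supported on $I(x')$. It is optimal by Remark~\ref{slack}, and (1) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cones}]
Let $A$ have rows $a^1,\ldots,a^m$, and let $b=\0$. Every feasible solution of \eqref{D} is now optimal, so (1) says that the $a^i$ are a $p$-GSC. The nonempty faces of $C:=\cone\{a^1,\ldots,a^m\}$ are the sets $\{u\in C:x^\top u=0\}$ with $Ax\leq\0$, and such a face contains $a^i$ exactly when $i\in I(x)$. By Remark~\ref{faces}, the condition in the corollary is therefore (3).
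\end{proof}

\end{document}
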